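\documentclass[12pt,leqno,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\sc Example}

\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Disc}{\operatorname{Disc}}
\newcommand{\e}{\varepsilon}
\newcommand{\m}{\setminus}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Images of real analytic map germs]{Images of real analytic map germs and rational connectedness}
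\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in all dimensions, the semianalytic set germs which are images of real analytic map germs $(\bR^m,0)\to(\bR^p,0)$. A closed germ is such an image if and only if it is irreducible and its trace on the exceptional fibre of a resolution is connected by bounded chains of real rational arcs. An oriented version of this condition characterises the images of map germs with isolated zero and $m\ge 2$, which define Milnor-Hamm fibrations with compact fibres. In particular, a smooth projective variety with real points is rationally connected if and only if the cone over a component of its real link is the image of such a map germ.
\end{abstract}

\maketitle

\section{Introduction}

A local fibration defined by an analytic map germ $G:(\bR^m,0)\to(\bR^p,0)$ needs a base which does not depend on the ball $B_\e$ chosen in the source. For the holomorphic functions of Milnor \cite{Mi} and the isolated complete intersections of Hamm \cite{Ha} this is no issue, since these maps are open. In general the germ of $G(B_\e)$ at $0$ may vary with $\e$, and over the reals it may have a boundary even if it does not vary. For this reason Ara\'ujo dos Santos, Ribeiro and Tib\u ar \cite{ART} built their Milnor-Hamm fibration on \emph{nice} map germs, those whose image and discriminant are well-defined set germs.

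Most of what is known about such images concerns holomorphic maps. Joi\c ta and Tib\u ar \cite{JT2} treated maps to $(\bC^2,0)$ and proved Huckleberry's conjecture \cite{Hu} on locally open maps. Col\c toiu and Joi\c ta \cite{CJ} characterised the complex surface germs which are images of smooth germs. In the real setting there are conditions on a given map which ensure that its image is well-defined \cite{ART, JT1, CT}, but, as far as we know, no description of the sets which arise. The global question has been studied much more: Fernando \cite{Fe} proved Shiota's conjecture that the Nash images of Euclidean spaces are the semialgebraic sets which are connected by analytic paths, see also \cite{CF, FU}.

We solve the following two problems for semianalytic germs $S\subset(\bR^p,0)$ of any dimension, with arbitrary singularities and boundary:

\begin{enumerate}
\item when is $S$ the image of an analytic map germ, or of a nice one?
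\item when is $S$ the image of a map germ with isolated zero, and therefore with a Milnor-Hamm fibration with compact fibres?
\end{enumerate}

The answers turn out to belong to birational geometry. In \S\ref{s:central} we attach to $S$ its \emph{central fibre} $F$, the part of the exceptional fibre of a resolution which lies in the strict transform of $S$, and an oriented version $\hat F$. Theorem \ref{t:A} answers (a): \emph{a closed semianalytic germ is an image if and only if it is irreducible and $F$ is rationally chain connected.} The map can then be chosen nice, with prescribed discriminant. Theorem \ref{t:B} answers (b): \emph{the map can be chosen with isolated zero and $m\ge2$ if and only if $\hat F$ is rationally chain connected.}

The hard part is the construction of the map. The global results rest on polynomial approximation, which is not available here since all of $S$ must be covered by arbitrarily small balls. Instead we glue algebraic families of map germs along a common arc (\S\ref{s:moderate} and \S\ref{s:comb}). The model for this is the smoothing of combs of Koll\'ar, Miyaoka and Mori \cite{KMM}, with Galois conjugate teeth as in Koll\'ar's paper \cite{Ko2}. We also use Tougeron's implicit function theorem \cite{To}, and truncation by Weierstrass polynomials in the manner of \cite{Dr}. The new point is that the gluing converges and respects the inequalities defining $S$: a tooth which is not real does not disturb the signs.

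The following two examples, justified in \S\ref{s:ex}, show how the criterion works.

\begin{example}\label{ex:intro}
Let $k\ge 2$ be even and $n\ge2$. The cone $\{y_1^k+\cdots+y_n^k=y_0^k,\ y_0\ge0\}$ is the image of an analytic map germ if and only if $k\le n$.

The solid $\{|y_1^4+y_2^4-y_0^4|\le y_0^5\}\subset\bR^3$ is the closure of its connected interior, so it is a Nash image of $\bR^3$ by \cite{Fe}. Yet its germ at $0$ is not the image of any analytic map germ. Thus the local analogue of Shiota's conjecture is false, even for sets of full dimension.
\end{example}

Let us finally make the scope precise. For $p=2$ every image is semianalytic, and we obtain the list of all images (Corollary \ref{c:plane}). For $p\ge3$ we do not treat images which are only subanalytic. We give no bound for the dimension $m$ of the source.

\section{Images and their central fibres}\label{s:central}

A set germ $S$ is the \emph{image} of $G:(\bR^m,0)\to(\bR^p,0)$ if $(G(B_\e),0)=(S,0)$ for all small $\e>0$. It is then closed and subanalytic. If the image of $\Sing G$ is well-defined in the same sense, $G$ is \emph{nice} \cite[Definition 2.2]{ART}, and its discriminant is $\Disc G=G(\Sing G)$, see \cite{JT1}. We write $V_G:=G^{-1}(0)$, and we refer to \cite{BM} for subanalytic sets and \L ojasiewicz inequalities.

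From now on $S\neq\{0\}$ is a closed semianalytic germ at $0\in\bR^p$. We call $S$ \emph{irreducible} if every analytic function germ either vanishes on $S$ or is non-zero on a dense subset of $S$. The ideal $I\subset\bR\{y\}$ of $S$ is then prime. Let $Y$ be the analytic germ which it defines, and let $d:=\dim Y$.

An \emph{adapted resolution} is a projective morphism $\pi:\tilde Y\to Y$ over the ring $\bR\{y\}/I$, with $\tilde Y$ nonsingular, which is an isomorphism outside a proper analytic subgerm $Y_0\subset Y$ and satisfies:
\begin{itemize}
\item $D:=\pi^{-1}(Y_0)$ is a simple normal crossing divisor, and $E:=\pi^{-1}(0)$ is a union of its components;
\item $\pi^{-1}(S)\m D$ is open and closed in $\tilde Y(\bR)\m D$.
\end{itemize}
Such resolutions exist by \cite{Hi}. Note that $E$ is a projective real algebraic variety. A \emph{side} at a point of $\tilde Y(\bR)$ is a local connected component of $\tilde Y(\bR)\m E$ at this point. The pairs (point, side) form the manifold with corners $\hat Y$ obtained by cutting $\tilde Y(\bR)$ along $E$.

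\begin{definition}
Let $\tilde S$ and $\hat S$ be the closures of $\pi^{-1}(S)\m D$ in $\tilde Y(\bR)$ and in $\hat Y$. The \emph{central fibre} of $S$ is $F:=\tilde S\cap E$. The \emph{oriented central fibre} $\hat F$ is the part of $\hat S$ lying over $E$.
\end{definition}

Since $S$ is irreducible and $\pi$ is proper, we have $\pi(\tilde S)=S$.

\begin{definition}
A \emph{rational arc} of degree $\le n$ in a real projective space is a path $\theta\mapsto[\varphi_0(\theta):\varphi_1(\theta):\cdots]$, $\theta\in[0,1]$, given by coprime real polynomials of degree $\le n$. A rational arc in $\hat F$ is a continuous lift of a rational arc in $F$. We say that $F$, or $\hat F$, is \emph{rationally chain connected} if there is $n$ such that any two of its points are joined, inside it, by a chain of at most $n$ rational arcs of degree $\le n$.
\end{definition}

\begin{lemma}\label{l:tower}
Let $X\to(\bR^m,0)$, $m\ge2$, be the blow-up of the origin followed by blow-ups whose centres are nonsingular and have normal crossings with the exceptional divisor. Let $E_X$ be the fibre over $0$, and $\hat E_X$ the set of its real points with sides. Then $\hat E_X$, and hence $E_X(\bR)$, is rationally chain connected.
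\end{lemma}

\begin{proof}
After the first blow-up, $\hat E_X=S^{m-1}$ is connected by arcs of great circles. Let $X'\to X$ be a further blow-up, with centre $Z$ of codimension $r\ge2$. Locally $Z=\{x_1=\cdots=x_r=0\}$, where $x_1,\dots,x_k$ define the components of $E_X$ which contain $Z$. A fibre of $\hat E_{X'}\to\hat E_X$ over $Z$ is $\bR\bP^{r-1}$ if $k=0$. Otherwise it is $\{v\in S^{r-1}\mid \sigma_iv_i\ge0,\ i\le k\}$, with signs $\sigma_i$ given by the side. In both cases two points of a fibre are joined in it by two linear arcs.

It remains to lift arcs. Partition $E_X$ into finitely many locally closed subvarieties, each of which either misses $Z$, or lies in $Z$ and in the domain of a system of equations as above. A rational arc lies in one of them except at a number of parameter values bounded in terms of its degree. On each remaining interval we lift it, in the unique way in the first case, and by the direction $(\sigma_1,\dots,\sigma_k,1,\dots,1)$ in the second. These lifts have bounded degree and extend to the closed intervals, and their end points are joined inside the fibres.
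\end{proof}

\begin{proposition}\label{p:nec}
If $S$ is the image of $G:(\bR^m,0)\to(\bR^p,0)$, then $S$ is irreducible and $F$ is rationally chain connected, for every adapted resolution. If $m\ge2$ and $V_G=\{0\}$, then so is $\hat F$.
\end{proposition}

\begin{proof}
If $f$ does not vanish on $S$, then $\{f\circ G\ne0\}$ is dense in $B_\e$ and its image is dense in $S$. So $S$ is irreducible.

Adding a variable if necessary, assume $m\ge2$. The map $\pi$ is the blow-up of an ideal whose pull-back by $G$ is not zero. Making this pull-back invertible \cite{Hi}, we get $X$ as in Lemma \ref{l:tower} and a lift $\psi:X\to\tilde Y$ of $G$. We claim that $\psi(E_X(\bR))=F$. The inclusion ``$\subset$'' holds since $\psi$ maps a dense subset of $X(\bR)$ into $\pi^{-1}(S)\m D$. Conversely, a point of $F$ is a limit of points $\pi^{-1}(y_j)$ with $y_j\in S\m Y_0$. Since the image of $G$ is well-defined, $y_j=G(x_j)$ with $x_j\to0$, and lifts of the $x_j$ to $X(\bR)$ accumulate at a point of $E_X(\bR)$.

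The restriction $E_X\to E$ is a morphism of projective varieties, so it multiplies degrees of arcs by a bounded factor, and Lemma \ref{l:tower} applies. If $V_G=\{0\}$, then $\psi$ maps $X(\bR)\m E_X$ into $\tilde Y(\bR)\m E$. It therefore maps sides into sides, and the same argument gives a continuous surjection $\hat E_X\to\hat F$ above $\psi$.
\end{proof}

\section{Moderate families of map germs}\label{s:moderate}

All our fields are finitely generated over $\bR$. A \emph{model} of a field $K$ is a smooth real variety $C$ with function field $K$, closed in some affine space. We freely replace it by affine Zariski open subsets, re-embedded as closed ones. The field is \emph{real} if $C(\bR)$ is non-empty, hence Zariski dense. For $c\in C(\bC)$ we put $\|c\|:=2+|c|$.

A statement holds for \emph{moderately small} $u$ if, for some model and some $N$, it holds whenever $|u|<\|c\|^{-N}$. We write $A\lesssim B$ if $|A|\le\|c\|^N|B|$ for some $N$. Every $\lambda\in K^*$ satisfies $1\lesssim\lambda\lesssim1$ on a suitable model.

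\begin{definition}
We denote by $K\la u\ra$ the ring of holomorphic functions $f(c;u)$, defined for $c\in C(\bC)$ and moderately small $u\in\bC^n$, which commute with complex conjugation and satisfy $f\lesssim1$. Two functions are identified if they agree for moderately small $u$. A \emph{germ over $K$} is a tuple of such functions vanishing at $u=0$.
\end{definition}

The Taylor coefficients of $f$ have polynomial growth, so they are regular functions on $C$. Thus $K\la u\ra\subset K[[u]]$, and $\bR\la u\ra=\bR\{u\}$. A germ $P$ over $K$ gives an ordinary real analytic germ $P_c$ for each real point $c$ of a model. These rings behave like the Weierstrass systems of \cite{DL}:

\begin{lemma}\label{l:moderate}
\begin{enumerate}
\item $K\la u\ra$ is a local domain with residue field $K$. It is stable under substitution of germs over $K$, and under exact division by a variable.
\item Weierstrass preparation and division hold in these rings, hence also Hensel's lemma.
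\item If $L/K$ is a finite Galois extension, $K\la u\ra$ is the ring of invariants of $L\la u\ra$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) follows from Cauchy's inequalities and the Schwarz lemma.

(b). Let $f(c;0,u_n)$ have order $a$ in $K[[u_n]]$. Its leading coefficient is $\gtrsim1$. By Cauchy's inequalities, if $r=\|c\|^{-N}$ with $N$ large, it has no zero for $0<|u_n|\le 2r$ and is $\gtrsim1$ for $r/2\le|u_n|\le 2r$. This last bound persists for $f(c;u',u_n)$ with $u'$ moderately small. The Weierstrass polynomial, the quotient and the remainder are given by the classical integrals over $|u_n|=r$, so they are $\lesssim1$. They are holomorphic in $c$ since $r$ may be taken locally constant.

(c). Choose models such that one is a finite \'etale Galois cover of the other. Then each of the two functions $\|\cdot\|$ is bounded by a power of the other, and invariant functions descend.
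\end{proof}

\section{Gluing map germs along an arc}\label{s:comb}

In this section we only use that $S$ is closed and that its ideal $I$ is prime. Inside $Y(\bR)$, the set $S$ is described by the signs of finitely many $f_i\notin I$. Choose $h=(h_1,\dots,h_{p-d})$ in $I$, generating $I$ after localisation at $I$, and a maximal minor $\Delta\notin I$ of its Jacobian matrix $J$.\footnote{If $d=p$, then $h$ is empty, $\Delta=1$, and $\Theta=0$ in Lemma \ref{l:close}.} Fix $g\notin I$ with $g(0)=0$, divisible by $\Delta\prod f_i$, and such that $gI\subset(h)$.

\begin{lemma}\label{l:close}
\begin{enumerate}
\item There is $\kappa>0$ such that, if $y\in S$ is small, $y'\in Y(\bR)$ and $|y'-y|\le\kappa|g(y)|$, then $y'\in S$, and $y'=0$ only if $y=0$.
\item There is an analytic germ $\Theta(y,\eta)$ with $\Theta(y,0)=0$ and
\[ h\big(y+g(y)\Theta(y,\eta)\big)=h(y)-g(y)^2\eta. \]
\end{enumerate}
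\end{lemma}

\begin{proof}
(a). We have $g=O(|f_i|)$ and $g=O(|y|)$. So for small $\kappa$ each $f_i$ has the same sign at $y$ and $y'$, and $|y'-y|\le|y|/2$.

(b). This is Tougeron's argument \cite{To}. Write $h(y+gv)=h+gJv+g^2B(y,v)$ with $B$ of order $\ge2$ in $v$. There is an analytic matrix $J^*$ with $JJ^*=g\cdot\mathrm{Id}$. Solve $\omega+B(y,J^*\omega)=-\eta$ by the implicit function theorem and put $\Theta:=J^*\omega$.
\end{proof}

\begin{definition}
A germ $P\in K\la u\ra^p$ over a real field is \emph{admissible} if $g\circ P\neq0$ and $P(c;u)\in S$ for real $c$ and real moderately small $u$. It is \emph{thin} if moreover, for each real $c$, the zero set of $P(c;\cdot)$ in this real ball has codimension $\ge2$.

We say that $P$ \emph{contains} a germ $P'$ if $P(\iota(t,w))=P'(t^Nw)$ for some $N$ and some germ $\iota$ over $K$, where $t$ is a single variable.
\end{definition}

An admissible germ is annihilated by $I$, since the real points of a model are Zariski dense. Containment is transitive: if $P'(\iota'(t,w))=P''(t^Mw)$, then $\iota'(t^{N+1},t^{N+1}w)=t^N\nu(t,w)$ for a germ $\nu$, and $P(\iota(t,\nu))=P''(t^{(N+1)(M+1)}w)$. Over $\bR$, if $P$ contains $P'$, then every $P(B_\e)$ contains some $P'(B_{\e'})$.

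The next statement is the core of the paper. The arc $\gamma$ is the handle of the comb, and the conjugates of the $P_i$ are its teeth.

\begin{proposition}\label{p:comb}
Let $q\in K[z]$ be monic and separable of degree $e$, with $K[z]/(q)=\prod L_i$ a product of real fields. Let $\gamma(s)$ be an admissible arc over $K$. For each $i$, let $P_i(u)$ be admissible over $L_i$, with $P_i\circ\alpha_i=\gamma$ for some arc $\alpha_i$ over $L_i$. Then there are $N$ and an admissible germ $Q(z,t,w)$ over $K$ such that:
\begin{enumerate}
\item $Q(z,0,w)=\gamma(z^e)$, and $Q(\zeta t,t,w)=P_i(t^Nw)$ where $\zeta\in L_i$ is the class of $z$;
\item $Q$ is thin if all the $P_i$ are thin;
\item if $\gamma$ is defined over $\bR$, then $Q$ extends to a bounded holomorphic map for $(t,w)$ moderately small and $|z|<\e_0$, with $\e_0$ independent of $c$. At the real points added in this way, it takes values in $S\m\{0\}$.
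\end{enumerate}
\end{proposition}

\begin{proof}
Let $L$ be the splitting field of $q$, with roots $\zeta_1,\dots,\zeta_e$, and let $\Lambda:=L\la t,w\ra$. Each root $\zeta_j$ embeds some $L_i$ into $L$ and gives germs $P^{(j)},\alpha^{(j)}$ over $L$. Put
\[ \ell_j:=z-\zeta_jt,\qquad \hat q:=\textstyle\prod_j\ell_j,\qquad \Pi_j:=P^{(j)}\big(\alpha^{(j)}(\hat q)+t^Nw\big). \]
The Galois group permutes the $\Pi_j$. We have $h(\Pi_j)=0$ and $\Pi_j\equiv\gamma(\hat q)$ modulo $t^N$. Let $a\ge1$ be the order of $g\circ\gamma$, and assume $N>ae$.

\smallskip\noindent
\emph{Step 1. Factorisation.} By Lemma \ref{l:moderate}, $g(\Pi_j)$ is a unit times a distinguished polynomial $W_j\in\Lambda[z]$. Dividing $\hat q^{\,a}$ by $W_j$ shows that $W_j\equiv\hat q^{\,a}$ modulo $t^N$. Hence $t^{-ae}W_j(tz)\in\Lambda[z]$ is monic and congruent to $q(z)^a$ modulo $t$. By Hensel's lemma it is a product $A_j^*B_j^*$ of monic polynomials with reductions $(z-\zeta_j)^a$ and $(q/(z-\zeta_j))^a$ in $L[z]$. So $W_j=A_jB_j$, where
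\[ A_j:=t^aA^*_j(z/t),\qquad B_j:=t^{a(e-1)}B_j^*(z/t) \]
are distinguished.

\smallskip\noindent
\emph{Step 2. Interpolation.} Put $M_j:=\ell_j^2A_j^2$. For $i\ne j$, the resultant of $M_i$ and $M_j$ is a unit times $t^{(2a+2)^2}$. In the Weierstrass division of $\Pi_j-\gamma(\hat q)$ by $M_j$, the quotient and the remainder $R_j$ are divisible by $t^N$. By the Chinese remainder theorem there is a unique $R\in\Lambda[1/t][z]^p$ of degree less than $\sum\deg M_j$ with $R\equiv R_j$ modulo $M_j$ for all $j$. It lies in $t^n\Lambda[z]^p$, where $n=N-b$ and $b$ depends only on $a$ and $e$. We choose $N$ such that $n>ae$. By uniqueness, $Q_0:=\gamma(\hat q)+R$ is Galois invariant, and $Q_0-\Pi_j$ is divisible by $t^nM_j$ for all $j$.

\smallskip\noindent
\emph{Step 3. Return to $Y$.} A function divisible by pairwise coprime distinguished polynomials is divisible by their product, as one sees on its Weierstrass remainder. Therefore $g(Q_0)$ is divisible by $A:=\prod A_j$, and $h(Q_0)$ by $t^n\hat q^{\,2}A^2$. For $t=w=0$ the function $g(Q_0)=g(\gamma(z^e))$ has order $ae=\deg A$. So $g(Q_0)$ is a unit times $A$, and
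\begin{equation}\label{eq:Q}
\eta:=h(Q_0)/g(Q_0)^2,\qquad Q:=Q_0+g(Q_0)\,\Theta(Q_0,\eta)
\end{equation}
are germs over $K$, with $\eta$ divisible by $t^n\hat q^{\,2}$. We obtain $h(Q)=0$ and
\begin{equation}\label{eq:cong}
Q\equiv\gamma(\hat q) \mod t^n,\qquad\quad Q\equiv\Pi_j \mod t^n\ell_j^2A_j.
\end{equation}
This proves (a). In particular $g(Q)\neq0$, and $gI\subset(h)$ shows that $Q$ takes values in $Y$.

\smallskip\noindent
\emph{Step 4. Real points.} Let $c$ be a real point of a model of $K$, and evaluate the $\zeta_j$ at a complex point above it. Let $\mu\gtrsim1$ be one third of the least distance between two roots, and $\mu=1$ if $e=1$. Let $(z,t,w)$ be real and moderately small.

Suppose first that $|\ell_j|\ge\mu|t|$ for all $j$. Then $g(\gamma(\hat q))\gtrsim t^{ae}$, whereas $Q-\gamma(\hat q)\lesssim t^n$. Since $n>ae$ and $\gamma(\hat q)\in S$, Lemma \ref{l:close}(a) gives $Q\in S$. Moreover $Q=0$ forces $\hat q=0$, hence $z=t=0$.

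Suppose now that $|\ell_j|<\mu|t|$ for some $j$. Then $\zeta_j$ is real, for otherwise $\bar\zeta_j$ would be another root at distance less than $2\mu$ from it. So $(c,\zeta_j)$ is a real point of a model of the corresponding $L_i$, and $\Pi_j\in S$. In this region $B_j\gtrsim t^{a(e-1)}$, and \eqref{eq:cong} gives
\[ Q-\Pi_j\lesssim t^nA_j\lesssim t^{\,n-a(e-1)}g(\Pi_j). \]
Again $Q\in S$, and $Q=0$ forces $\Pi_j=0$. For fixed $z$ and $t\neq0$, the map $w\mapsto\alpha^{(j)}(\hat q)+t^Nw$ is an affine isomorphism. This proves admissibility and (b).

\smallskip\noindent
\emph{Step 5. Proof of} (c). So far $Q$ is defined for $|z|<r$, with $r\gtrsim1$. As $R$ is a polynomial in $z$, the map $Q_0$ is defined for $|z|<\e_0$ and $(t,w)$ moderately small. On $r/2\le|z|<\e_0$ we then have $g(\gamma(\hat q))\gtrsim1$ and $R\lesssim t$, hence $\eta\lesssim t$. So \eqref{eq:Q} extends $Q$ there, with values in $Y$ and with $Q-\gamma(\hat q)\lesssim t$. We conclude by Lemma \ref{l:close}(a).
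\end{proof}

\begin{corollary}\label{c:glue}
If two admissible germs $P_1,P_2$ over $K$ contain the same admissible germ $P_0$, then some admissible germ over $K$ contains both. It can be chosen thin if $P_1$ and $P_2$ are thin.
\end{corollary}

\begin{proof}
Let $P_i(\iota_i(t,w))=P_0(t^{N_i}w)$ and $M>N_1,N_2$. For a general real vector $v$, the arc $\gamma(s):=P_0(s^Mv)$ is admissible, and it equals $P_i(\iota_i(s,s^{M-N_i}v))$. Add dummy variables so that $P_1$ and $P_2$ have the same source, and apply Proposition \ref{p:comb} with $q=z(z-1)$.
\end{proof}

Let us call two admissible germs \emph{linked} if an admissible germ contains both, and \emph{thinly linked} if a thin one does. Both relations are transitive by Corollary \ref{c:glue}. The second use of the comb is to absorb into a single germ a whole family, whose base need not be rational.

\begin{proposition}\label{p:descent}
Let $P$ be admissible over $L$, and assume that it contains an admissible germ $P_0$ defined over $\bR$. Then some admissible germ $G$ over $\bR$ contains $P_0$ and the germs $P_c$ for all real points $c$ of a model of $L$. It can be chosen thin if $P$ is thin.
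\end{proposition}

\begin{proof}
Write $L=K[z]/(q)$ with $K$ purely transcendental over $\bR$. As in the previous proof, $P\circ\alpha=\gamma$ for an admissible arc $\gamma$ over $\bR$. Let $Q$ be given by Proposition \ref{p:comb}. We may take as model of $K$ the complement in $\bP^r$ of a hypersurface $\{\delta=0\}$, where $\delta(x_0,\dots,x_r)$ is a real form of degree $k$ divisible by $x_0$. For $|x|\le1$ we have $\|[x]\|=O(1/|\delta(x)|)$. By part (c), if $M$ is large then
\[ G(x,z,t,w):=Q\big([x];\,z,\ \delta(x)^Mt,\ \delta(x)^Mw\big) \]
is holomorphic and bounded on a fixed neighbourhood of the origin minus $\{\delta=0\}$. By Riemann's theorem it extends holomorphically. After increasing $M$, the Schwarz lemma gives $G=\gamma(z^e)$ on $\{\delta=0\}$. So $G$ is an admissible germ over $\bR$. Its zeros on $\{\delta=0\}$ satisfy $z=0$, hence it is thin if $Q$ is.

Let $c=([x],\zeta)$ be a real point of a model of $L$, and $\lambda:=\delta(x)^M\neq0$. By part (a),
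\[ G(tx,\ \zeta\lambda t^{kM+1},\ t,\ \lambda^{-N-1}w)=P_c\big(t^{N(kM+1)+kM}w\big). \]
Thus $G$ contains $P_c$, and therefore also $P_0$.
\end{proof}

\section{Images and discriminants of nice map germs}\label{s:A}

Let $S$ be irreducible, with an adapted resolution. We cover $E(\bR)$ by finitely many affine open subsets of $\tilde Y$ of the following kind. Each is closed in $(\bC^p,0)\times\bC^n$, with equations in $\bR\{y\}[x]$. It carries functions $\xi_1,\dots,\xi_d\in\bR\{y\}[x]$ which, together with $p+n-d$ of these equations, have an invertible Jacobian determinant on it. Finally, in it $D$ and $E$ are unions of hypersurfaces $\{\xi_i=0\}$. We denote such a \emph{chart} by its trace $U\subset\bC^n$ on $E$.

For $c\in U(\bC)$, let $\chi(c;v)$ be the point of $\tilde Y$ near $c$ at which $\xi=\xi(c)+v$. The Jacobian matrix and its inverse at $c$, and the second derivatives near $c$, are $\lesssim1$. By the inverse function theorem, $\chi$ is defined for moderately small $v$, and $\pi\circ\chi$ is bounded there.

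For $\sigma\in\{\pm1\}^d$, let $F_{U,\sigma}$ be the set of $c\in U(\bR)$ in the closure of $\pi^{-1}(S)\cap\{\sigma_i\xi_i>0 \text{ for all } i\}$. Near $c$ these inequalities define a connected set which misses $D$, so it lies entirely in $\pi^{-1}(S)$. Hence $F_{U,\sigma}$ is open and closed in $U(\bR)\cap\{\sigma_i\xi_i\ge0\}$, and therefore semialgebraic. Clearly $F\cap U=\bigcup_\sigma F_{U,\sigma}$.

\begin{definition}
A \emph{sector} is a triple $(c,U,\sigma)$ with $c\in F_{U,\sigma}$. It determines a side at $c$. Its \emph{sector germ} is
\[ O(c;u,u',u''):=\pi\chi(c;v),\qquad v_i:=\sigma_i(u_i^2+u_i'^2)+\xi_i(c)u_i''. \]
A \emph{slide} moves $c$ along a rational arc inside $F_{U,\sigma}$. A \emph{turn} replaces a sector by another one at the same point. Sectors, slides and turns \emph{over a real field} $L$ are given by points and arcs with coefficients in $L$ which have these properties at all real points of a model, for fixed charts and signs.
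\end{definition}

At the point $\chi(c;v)$ we have $\sigma_i\xi_i=\sigma_i\xi_i(c)(1+u_i'')+u_i^2+u_i'^2$. So the sector germ is admissible. It is thin, since it vanishes only if some $u_i=u_i'=0$. Moreover, the image of any ball by $O_c$ contains the image by $\pi$ of a neighbourhood of $c$ in $\{\sigma_i\xi_i\ge0\}$.

\begin{lemma}\label{l:slide}
The sector germs at the two ends of a slide over $L$ are thinly linked.
\end{lemma}

\begin{proof}
In the affine coordinates of $U$, write the arc as $\varphi=(\varphi_1,\dots,\varphi_n)/\varphi_0$ with $\varphi_i\in L[\theta]$ of degree $\le k$, $k\ge1$, and $\varphi_0$ without zeros on $[0,1]$ at the real points of a model. Put $\theta:=s_1^2/(s_1^2+s_2^2)$ and $\delta:=(s_1^2+s_2^2)^k\varphi_0(\theta)$. For $|s|\le1$ we have $\|\varphi(\theta)\|\lesssim1/\delta$. So for large $M$ the map
\[ P(s_1,s_2,w):=O\big(\varphi(\theta);\delta^Mw\big) \]
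is holomorphic and bounded for $w$ moderately small and $\delta\ne0$, and it extends to a germ over $L$. For real $s\neq0$ we have $\theta\in[0,1]$ and $\delta\ne0$, hence $P$ is admissible and thin. Restricting to $s_1=0$ and to $s_2=0$, and rescaling $w$, we see that it contains both sector germs.
\end{proof}

\begin{lemma}\label{l:turn}
Given a turn over $L$, there are finitely many $\lambda_i\in L^*$ such that the two sector germs are linked over every real finite extension in which each $\lambda_i$ is a square up to sign. They are thinly linked if the turn preserves the side.
\end{lemma}

\begin{proof}
Let the sectors be $(c,U,\sigma)$ and $(c,U',\sigma')$, with germs $O$ and $O'$. For a general real vector $b$, the arc $O'(s^2b)$ is admissible, and on its lift to $\tilde Y$ the functions $v_i=\xi_i-\xi_i(c)$ are non-zero series in $s^2$. Let $\lambda_i$ be their leading coefficients, and pass to an extension as in the statement. If $\xi_i(c)=0$ in $L$, we can write $v_i=\tau_iu_i(s)^2$ with $\tau_i=\pm1$. Otherwise we write $v_i=\xi_i(c)u_i''(s)$ and put $\tau_i:=\sigma_i$. Then $(c,U,\tau)$ is a sector with the same side as $(c,U',\sigma')$, and its germ $O''$ contains our arc. By Corollary \ref{c:glue}, $O'$ and $O''$ are thinly linked.

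Now modify the formula for $O$, multiplying $v_i$ by one new variable $\lambda$ for all $i$ with $\tau_i\ne\sigma_i$. The resulting germ takes values in the sector $\sigma$ for $\lambda\ge0$, and in the sector $\tau$ for $\lambda\le0$, so it is admissible. It contains $O$ and $O''$: put $\lambda=\pm t^2$ and multiply the variables of the unmodified $v_i$ by $t$. If the sides agree, no modified $\xi_i$ is an equation of a component of $E$, and the germ is thin.
\end{proof}

\begin{proposition}\label{p:suff}
If $F$ is rationally chain connected, then $S$ is the image of an admissible germ $G$ over $\bR$. If $\hat F$ is rationally chain connected, $G$ can be chosen thin.
\end{proposition}

\begin{proof}
Cut a rational arc in $F$ at finitely many points, so that on each open interval the membership in each $U$, each $F_{U,\sigma}$ and each component of $E$ is constant. A chart containing an end point of such an interval contains the interval. As $F_{U,\sigma}$ is closed in $U(\bR)$, each half of the closed interval lies in a single $F_{U,\sigma}$. For an arc in $\hat F$ we may choose $\sigma$ so that it defines the given side. The number of cuts is bounded in terms of the degree. Hence there is $n$ such that every sector is reached from a fixed one, with germ $O_0$, by at most $n$ turns and slides of degree $\le n$. Under the second hypothesis, the turns may be required to preserve the side. This is a semialgebraic condition, being locally constant along the strata of $E$.

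Once the charts and signs are fixed, the coefficients of these sequences form a semialgebraic set. So all of them are parametrised by the real points of a finite union $T$ of affine real varieties. We claim that there are finitely many admissible germs over $\bR$, all containing $O_0$, such that the last sector germ of each sequence is contained in one of them.

We use induction on $\dim T$, and we may assume that $T$ is irreducible with Zariski dense real points. Its generic point is a sequence of slides and turns over the real field $\bR(T)$. Let $\lambda_1,\dots,\lambda_k$ be the elements attached to its turns by Lemma \ref{l:turn}, and let $L$ be one of the real fields of the form $\bR(T)(\sqrt{\pm\lambda_1},\dots,\sqrt{\pm\lambda_k})$. By Lemmas \ref{l:slide} and \ref{l:turn} and transitivity, an admissible germ $P$ over $L$ contains $O_0$ and the last sector germ. Apply Proposition \ref{p:descent} to $P$. The real points of the models of these finitely many fields $L$ cover $T(\bR)$ outside a proper subvariety, to which the induction hypothesis applies. This proves the claim.

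By Corollary \ref{c:glue}, a single admissible germ $G$ over $\bR$ contains all sector germs. Under the second hypothesis every step preserves thinness. For small $\e$ we have $G(B_\e)\subset S$. On the other hand, $G(B_\e)$ contains the image by $\pi$ of a neighbourhood in $\tilde S$ of each point of $F$. Since $\pi:\tilde S\to S$ is proper and surjective, $G(B_\e)$ contains a neighbourhood of $0$ in $S$.
\end{proof}

\begin{theorem}\label{t:A}
For a closed semianalytic germ $S\ne\{0\}$ at $0\in\bR^p$, the following are equivalent:
\begin{enumerate}
\item $S$ is the image of an analytic map germ $(\bR^m,0)\to(\bR^p,0)$, for some $m$;
\item $S$ is the image of a nice analytic map germ;
\item $S$ is irreducible, and its central fibre $F$ is rationally chain connected for some, or equivalently for every, adapted resolution.
\end{enumerate}
If these hold and $\dim S=p$, then for every analytic germ $Z\ne\bR^p$ containing $\partial S\cup\{0\}$ there is a nice map germ with image $S$ and discriminant $S\cap Z$.
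\end{theorem}

\begin{proof}
Propositions \ref{p:nec} and \ref{p:suff} show that (a) and (c) are equivalent, and (b) implies (a). If $\dim S<p$, a map with image $S$ is everywhere singular, hence nice. It remains to prove the last assertion. Let $Z=\{g_0=0\}$, and choose an adapted resolution with $Z\subset Y_0$.

We follow the critical points through the proof of Proposition \ref{p:suff}, viewing a germ over a field as a map of all its real variables, including the point of the model. In a family of sector germs the functions $\sigma_i\xi_i$ are non-negative. Above $Z$ one of them vanishes, so its differential vanishes too. Thus all points above $Z$ are critical.

By \eqref{eq:cong}, along $\ell_j=0$ the map $Q$ agrees to first order with $\Pi_j$, which factors through $P^{(j)}$. Also, the map $G$ of Proposition \ref{p:descent} factors through $Q$ where $\delta\ne0$. So for $t\ne0$ the containments produced by Corollary \ref{c:glue} and Proposition \ref{p:descent} carry critical points to critical points. We may assume that the germ $P$ in the proof of Proposition \ref{p:suff} contains the last sector germ in this way, by gluing the two once more. The resulting $G$ then satisfies $S\cap Z\subset G(B_\e\cap\Sing G)$ as germs, for every $\e$.

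Put $G'(x,v):=G(x)+g_0(G(x))^2v$ with $v\in\bR^p$ small. If $G(x)\notin Z$, the segment from $G(x)$ to $G'(x,v)$ misses $Z$, hence stays in $S$, and $G'$ is a submersion at $(x,v)$. If $G(x)\in Z$, then $G'$ and $G$ have the same value and the same differential. So $G'$ has image $S$, and the image of $\Sing G'$ is well-defined and equal to $S\cap Z$.
\end{proof}

\section{Isolated zero and Milnor-Hamm fibration}\label{s:B}

The zero set of a thin germ can be removed by a change of the source. We shall use the following consequence of the \L ojasiewicz inequality. If a subanalytic germ $\Sigma$ is contained in $H(B_\e)$ for every $\e$, then there is $N$ such that
\begin{equation}\label{eq:loj}
\text{every small } y\in\Sigma \text{ has a preimage } x \text{ with } |x|^N\le|y|.
\end{equation}
Indeed, the least norm of a preimage is a subanalytic function of $y$ which tends to $0$.

\begin{proposition}\label{p:avoid}
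Let $V\subset(\bR^m,0)$ be an analytic germ of codimension $\ge2$, and let $\Sigma$ be a closed subanalytic germ with $\Sigma\cap V=\{0\}$. Then, for every large $m'$, there is an analytic germ $H:(\bR^{m'},0)\to(\bR^m,0)$ such that $H^{-1}(V)=\{0\}$ and $\Sigma\subset H(B_\e)$ as germs, for all $\e$.
\end{proposition}

\begin{proof}
\emph{Step 1. Cylinders.} Choose a narrow open circular cone $\Gamma\subset\bR^m$ whose closure meets the tangent cone of the complexification $V_\bC$ only at $0$. On $\overline\Gamma$, the distance to $V$ is comparable to the norm. For $\be\in\Gamma$, the projection along $\be$ is finite on $V_\bC$, so the cylinder $V_\bC+\bC\be$ is a proper analytic germ. Let $b_\be$ be an equation of its real part, constant in the direction $\be$.

No half-branch outside $V$ lies in all these cylinders. Indeed, take points $y_j\to0$ on it. For each $j$, the vectors $\be$ such that $y_j+\bC\be$ meets $V_\bC$ lie in a countable union of complex manifolds of dimension $\le m-1$, so the real ones form a set of measure zero. By noetherianity and curve selection, finitely many $b_i:=b_{\be_i}$ have $V$ as their common zero set. For large $M$, the \L ojasiewicz inequality shows that $\Sigma\m\{0\}$ is covered by the sets $\Omega_i:=\{b_i^2>|y|^{2M}\}$, all of which have $0$ in their closure.

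\smallskip\noindent
\emph{Step 2. Covering $\Omega_i$.} Let $T_i:=\{b_i^2\ge|y|^{2M+2}\}\cup\overline\Gamma$. For small $y\in\overline\Omega_i$ and $\lambda\ge0$, either $y+\lambda\be_i\in\overline\Gamma$ or $\lambda=O(|y|)$. In both cases $y+\lambda\be_i\in T_i$. We apply \S\ref{s:comb} to the set $T_i$, with $g$ the product of its defining functions. The arc $s^2\be_i$ is admissible for $T_i$. So is $O+s^2\be_i$, for any sector germ $O$ of the irreducible germ $\overline\Omega_i$ over a real field, and it contains both $O$ and this arc. Use Proposition \ref{p:descent}, induction on the dimension of a variety parametrising the sectors, and Corollary \ref{c:glue}, as in the proof of Proposition \ref{p:suff}. We obtain an analytic germ $H_i$ with values in $T_i$ such that $\overline\Omega_i\subset H_i(B_\e)$ as germs, for all $\e$.

Put $X_i=(x,\mu)$ and $H_i'(X_i):=H_i(x)+\mu\,b_i(H_i(x))^2\be_i$. This germ takes values in $\{b_i\ne0\}\cup\overline\Gamma$, so $H'_i+\lambda\be_i\notin V$ for $\lambda>0$. By the \L ojasiewicz inequality there is $k$ such that, for all $i$ and small $\lambda\ge0$,
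\begin{equation}\label{eq:dist}
\operatorname{dist}(H_i'+\lambda\be_i,\,V)\ge\lambda^k.
\end{equation}
Let $a:=2k+1$, and replace every variable of $H_i'$ by its $(4a+1)$-th power.

\smallskip\noindent
\emph{Step 3. The map $H$.} For $X=(X_i)_i$ and a large integer $n$, put
\[ \rho_i:=|X|^{2n}+\sum_{j\ne i}|X_j|^2,\qquad\lambda_i:=|X_i|^{2a}\rho_i,\qquad H(X):=\sum_i\big(H_i'(X_i)+\lambda_i\be_i\big). \]
Let $X\neq0$ be small, and let $|X_i|$ be the largest of the $|X_j|$. If $\rho_i\ge|X_i|^{2a}$, then $\sum\lambda_j\be_j$ lies in $\Gamma$ and has norm at least a constant times $|X_i|^{4a}$, while the remaining terms are $O(|X_i|^{4a+1})$. If $\rho_i<|X_i|^{2a}$, then $\lambda_i>\rho_i^2>0$. By \eqref{eq:dist} the $i$-th summand is at distance at least $\rho_i^{2k}$ from $V$, while the other summands are $O(\rho_i^a)$. In both cases $H(X)\notin V$.

Let now $y\in\Omega_i$ be small. By \eqref{eq:loj}, $y=H_i'(x,0)$ with $|x|^N\le|y|$, where $N$ does not depend on $n$. Taking $X_j=0$ for $j\ne i$, we get
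\[ H(X)=y+\big(\mu^{4a+1}b_i(y)^2+(|x|^2+\mu^2)^{a+n}\big)\be_i. \]
The coefficient of $\be_i$ is positive for $\mu=0$. Since $b_i(y)^2\ge|x|^{2MN}$, it is negative for $\mu=-|x|$ as soon as $2n>2a+1+2MN$. So it vanishes for some $|\mu|\le|x|$, and $\Sigma\subset H(B_\e)$ as germs. Dummy variables in $X_1$ increase $m'$ at will.
\end{proof}

\begin{theorem}\label{t:B}
For a closed semianalytic germ $S\ne\{0\}$ at $0\in\bR^p$, the following are equivalent:
\begin{enumerate}
\item $S$ is the image of an analytic germ $G:(\bR^m,0)\to(\bR^p,0)$ with $V_G=\{0\}$, for some $m\ge2$;
\item $S$ is irreducible, and its oriented central fibre $\hat F$ is rationally chain connected for some, or equivalently for every, adapted resolution.
\end{enumerate}
In this case one may take any large $m$, and $G$ is nice and has a Milnor-Hamm fibration with compact fibres.
\end{theorem}

\begin{proof}
By Proposition \ref{p:nec}, (a) implies (b). Assume (b). By Proposition \ref{p:suff}, $S$ is the image of a germ $G_0$ whose zero set $V$ has codimension $\ge2$. By \eqref{eq:loj}, for some $N$ the set $\Sigma:=\{|G_0(x)|\ge|x|^N\}$ satisfies $(G_0(\Sigma\cap B_\e),0)=(S,0)$ for all small $\e$. With $H$ as in Proposition \ref{p:avoid}, the germ $G:=G_0\circ H$ has image $S$ and $V_G=\{0\}$.

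For any small $\e>\e'>0$ and small enough $\eta$, we have $\overline B_\e\cap G^{-1}(B_\eta)\subset B_{\e'}$. Hence $G$ is nice, and over $B_\eta$ it is a proper map which does not depend on $\e$. By Ehresmann's theorem it is a locally trivial fibration over each component of $B_\eta\m\Disc G$, cf.\ \cite[Lemma 3.3]{ART}.
\end{proof}

\section{Classes of examples}\label{s:ex}

\begin{corollary}\label{c:plane}
The well-defined images of non-constant analytic map germs to $(\bR^2,0)$ are precisely:
\begin{enumerate}
\item the irreducible analytic curve germs and their half-branches;
\item the semianalytic germs $S$, equal to the closure of their interior, for which the following graph is connected. Its vertices are the components of $S\m\{0\}$, and two of them are adjacent if an analytic arc through $0$ passes from the interior of one to the interior of the other.
\end{enumerate}
Such an $S$ is the image of a germ with $m\ge2$ and isolated zero if and only if $S\m\{0\}$ is connected.
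\end{corollary}

\begin{proof}
Subanalytic subsets of the plane are semianalytic \cite[Theorem 6.1]{BM}. In dimension one the irreducible germs are those in (a), $F$ is a point, and $\hat F$ has one point for each half-branch. In dimension two, $S$ is irreducible if and only if it is the closure of its interior. We may resolve by blowing up points, so that $E(\bR)$ is a union of real projective lines. Then $F$ and $\hat F$ are rationally chain connected if and only if they are connected.

Each component of $S\m\{0\}$ contributes a compact connected subset to $\hat F$ and to $F$. Two of these subsets meet in $F$ exactly when the components are adjacent. Indeed, analytic arcs lift to $\tilde Y$, and any two quadrants at a point are joined by a monomial arc. Now apply Theorems \ref{t:A} and \ref{t:B}. The connectedness of $S\m\{0\}$ is necessary in the last assertion since a punctured ball is connected.
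\end{proof}

For instance $\{y_1y_2\ge0\}$ satisfies the condition of Theorem \ref{t:A} but not that of Theorem \ref{t:B}.

\begin{corollary}\label{c:cone}
Let $X\subset\bP^{p-1}$ be a smooth, geometrically irreducible projective real variety. Let $\mathcal L$ be a connected component of $\{y\in S^{p-1}\mid[y]\in X(\bR)\}$, and $S:=\bR_{\ge0}\cdot\mathcal L$. The following are equivalent:
\begin{enumerate}
\item $S$ is the image of an analytic map germ;
\item $S$ is the image of an analytic map germ with isolated zero;
\item $X_\bC$ is rationally connected.
\end{enumerate}
\end{corollary}

\begin{proof}
The germ $S$ is irreducible, and $Y$ is the cone over $X$. The blow-up of the vertex is an adapted resolution, with $\hat F=\mathcal L$ and with $F$ a component of $X(\bR)$.

Assume (a). The pairs of points of $X_\bC$ joined by chains of rational curves of given length and degree form a constructible set. By Theorem \ref{t:A}, a finite union of such sets contains the Zariski dense set $F\times F$. So $X_\bC$ is rationally chain connected, and being smooth it is rationally connected \cite{KMM}, \cite[IV.3.10]{Ko1}.

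Assume (c). By \cite[Theorem 1.4]{Ko2}, every $x\in X(\bR)$ is the image of a real point by a real morphism $f:\bP^1\to X$ with $f^*T_X$ ample. The real deformations of $f$ which fix the image of another real point sweep out a neighbourhood of $x$ submersively \cite[\S4.2]{Ko2}. Lifting them, we see that each point of $\mathcal L$ has a neighbourhood whose points are joined to one fixed point by rational arcs of the same degree. As $\mathcal L$ is compact and connected, it is rationally chain connected, and Theorem \ref{t:B} gives (b). Clearly (b) implies (a).
\end{proof}

\begin{example}
We return to Example \ref{ex:intro}. The Fermat hypersurface of degree $k$ in $\bP^n$ is Fano for $k\le n$, hence rationally connected \cite[V.2.13]{Ko1}. For $k>n$ it carries a non-zero holomorphic form of top degree, so it is not rationally connected. The first claim thus follows from Corollary \ref{c:cone}. Note that no unirationality is needed.

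For the solid $\{|y_1^4+y_2^4-y_0^4|\le y_0^5\}$, choose an adapted resolution which dominates the blow-up of the origin. Then $F$ maps onto the real locus of the plane quartic $y_1^4+y_2^4=y_0^4$. This curve has genus $3$ and contains no non-constant rational arc. By Theorem \ref{t:A}, the solid is not an image.
\end{example}

\end{document}
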